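# A short proof of the rectangle criterion for smooth points of positroid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluegemann proved that a positroid variety is smooth at a torus-fixed point if and only if every maximal rectangle of an associated affine pipe dream reduces to a northwest and a southeast partition. We give a short elementary proof. We read the tangent space directly from one pipe dream: its equations are the cells of those rectangles of crosses that join the two boundaries of the diagram. The only outside input is the irreducibility and dimension of a positroid variety.

## 1. Introduction

### Previous results

Let $\Pi_f\subseteq \mathrm{Gr}(k,n)$ be a complex positroid variety and $\lambda$ a torus-fixed point. Snider [S] associated to this pair a set of affine pipe dreams. The Main Theorem of Fluegemann [F1] decides from any one of them whether $\Pi_f$ is smooth at $\lambda$. The only earlier proof I know is the one in [F1], which is retained in the revised thesis [F2] of August 2026. It has three stages.

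1. The multiplicity at $\lambda$ equals the number of pipe dreams. This uses Snider's isomorphism with an affine Kazhdan–Lusztig variety, Kleiman transversality, the Andersen–Jantzen–Soergel/Billey formula in equivariant cohomology, and Rossmann's multiplicity theorem.
2. Any two pipe dreams are connected by moves. This uses the Knutson–Miller theorem that subword complexes are balls or spheres.
3. Rectangles with no move are classified, by an induction on pipes followed by a nine-case analysis.

Earlier, Billey and Weaver [BW, Theorem 1.5] expressed the codimension of the tangent space at $\lambda$ as the number of non-bases of the positroid that differ from $\lambda$ by one exchange. Their formula does not involve pipe dreams.

### What is new

We bypass all three stages. Call a rectangle of crosses a *wall* if it joins the two boundaries of the pipe dream. We prove that

$$\dim T_\lambda\Pi_f-\dim \Pi_f=\text{the number of crosses per period that lie in no wall.}$$

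A wall can pass through a rectangle in four ways: west to east, south to north, west to north, or south to east. These give exactly the full rows, full columns, northwest partitions and southeast partitions in Fluegemann's criterion.

The wall formula and the resulting proof (Sections 3 and 4) are the contribution of this note. The proof never compares two pipe dreams, and it uses no result of [F1], [F2], [S] or [BW].

Two ideas are borrowed. Computing a tangent space from torus-invariant lines is classical for Schubert varieties [LS], and is in the spirit of [BW]. Condition (d) below is the "double Le condition" of [F1], which is modelled on Postnikov's Le-diagrams [P].

## 2. Definitions and statement

We assume $0<k<n$. Otherwise the Grassmannian is a point and there is nothing to prove.

### Positroid varieties

A *bounded affine permutation* is a bijection $f:\mathbb Z\to\mathbb Z$ with
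$$f(t+n)=f(t)+n,\qquad t\le f(t)\le t+n,\qquad \sum_{t=1}^n(f(t)-t)=kn.$$
An *inversion* is a pair $s<t$ with $f(s)>f(t)$. The length $\ell(f)$ is the number of inversions modulo translation by $(n,n)$. Put
$$N(c,d)=\#\{t: t\ge c,\ f(t)\le d\}.$$

Represent a point of $\mathrm{Gr}(k,n)$ by a $k\times n$ matrix with columns $v_1,\dots,v_n$, and set $v_{t+n}=v_t$. The *positroid variety* $\Pi_f$ is the closed subset, with its reduced structure, defined by
$$\operatorname{rank}(v_c,\dots,v_d)\le d-c+1-N(c,d)\qquad(c\le d<c+n).\tag{1}$$
For longer intervals the right side equals $k$, so they impose nothing.

We use one standard fact, on which the original proof also relies.

**Fact** (Knutson–Lam–Speyer [KLS, §5]; see also [L, §9]). *The variety $\Pi_f$ is irreducible of dimension $k(n-k)-\ell(f)$.*

### The strip

Let $\lambda$ be a $k$-subset of $\{1,\dots,n\}$. We also write $\lambda$ for the corresponding coordinate subspace, a torus-fixed point of $\mathrm{Gr}(k,n)$.

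Put $I=\lambda+n\mathbb Z$ and $J=\mathbb Z\setminus I$. Label the rows of the square grid by $I$, increasing southward, and the columns by $J$, increasing eastward. The *strip* of $\lambda$ is the set of cells
$$\Sigma=\{(i,j)\in I\times J: 0<j-i<n\}.$$
It is invariant under $(i,j)\mapsto(i+n,j+n)$ and has $k(n-k)$ cells per period. Here is part of it for $n=7$ and $\lambda=\{1,2,4\}$. The stars mark the box $R(4,6)$ of Section 3.

```
        3   5   6   7  10  12  13  14
  -3    .
   1    .   *   *   .
   2    .   *   *   .
   4        .   .   .   .
   8                    .   .   .   .
   9                    .   .   .   .
```

The *lower boundary* is the lattice path separating the cells with $j<i$ from those with $j>i$. Label its edge in row $i$ by $i$, and its edge in column $j$ by $j$. The *upper boundary* separates the cells with $j<i+n$ from those with $j>i+n$. Label its edge in row $i$ by $i+n$, and its edge in column $j$ by $j$. Along each boundary, the labels run through $\mathbb Z$ in increasing order from northwest to southeast.

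A *rectangle* is a nonempty product of consecutive rows and consecutive columns that is contained in $\Sigma$. We distinguish its corner *cells* from its *vertices*, which are lattice points. A rectangle has at most $k$ rows and $n-k$ columns, so it lies in a rectangle that is *maximal* under inclusion. Since $j-i$ increases as we move north or east, we have:

> $(*)$ A block of the grid lies in $\Sigma$ as soon as its southwest and northeast corner cells do.

### Pipe dreams

Fill $\Sigma$ periodically with two kinds of tiles. A *cross* joins west to east and south to north. An *elbow* joins west to north and south to east. The resulting pipes run north and east, from the lower boundary to the upper boundary.

The filling is a (reduced) *affine pipe dream for $f$* if the pipe entering at edge $t$ leaves at edge $f(t)$ for every $t$, and no two pipes cross twice. In that case two pipes cross exactly when they form an inversion. So there are $\ell(f)$ crosses per period, and the Fact gives
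$$\dim\Pi_f=\text{the number of elbows per period}.\tag{2}$$

A *NW partition* in a rectangle $M$ is a set of crosses of $M$ that is closed under moving north or west within $M$. A *SE partition* is defined symmetrically. As in [F1], $M$ *reduces to NW/SE partitions* if each of its crosses lies in a full row of crosses of $M$, a full column of crosses of $M$, a NW partition, or a SE partition.

Equivalently, deleting the full rows and columns of crosses leaves only a NW and a SE partition. Indeed, a cross lies in a NW (or SE) partition exactly when no elbow of $M$ is weakly northwest (or southeast) of it, and the deletion removes no elbow.

**Definition.** A *wall* is a rectangle consisting entirely of crosses, whose southwest vertex lies on the lower boundary and whose northeast vertex lies on the upper boundary.

**Theorem.** *Fix any affine pipe dream for $f$ in the strip of $\lambda$. Then $\lambda\in\Pi_f$, and the following are equivalent.*

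- **(a)** *$\Pi_f$ is smooth at $\lambda$.*
- **(b)** *Every cross lies in a wall.*
- **(c)** *Every maximal rectangle reduces to NW/SE partitions.*
- **(d)** *Whenever the northwest and southeast corner cells of a rectangle are elbows, so are its other two corner cells.*

*Moreover, $\dim T_\lambda\Pi_f-\dim\Pi_f$ is the number of crosses per period that lie in no wall.*

The equivalence (a)⇔(c) is the Main Theorem of [F1].

## 3. The tangent space: (a)⇔(b)

Let $U_\lambda$ be the chart of $\mathrm{Gr}(k,n)$ on which the columns $v_i$, $i\in\lambda$, can be taken to be the standard basis. For $j\in J$ write
$$v_j=\sum_{i\in I,\ j-n<i<j}x_{ij}\,v_i .$$
This identifies $U_\lambda$ with the vector space of periodic arrays $x=(x_{ij})$ on $\Sigma$. The point $\lambda$ is the origin.

For $c\le d<c+n$ define the *box*
$$R(c,d)=\{i\in I: d-n<i<c\}\times\{j\in J: c\le j\le d\}\subseteq\Sigma .$$
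Its southwest vertex $P$ is the point of the lower boundary between edges $c-1$ and $c$. Its northeast vertex $Q$ is the point of the upper boundary between edges $d$ and $d+1$. A box may have no rows or no columns, in which case it has no cells and we draw it as the segment $PQ$.

A rectangle is determined by its southwest and northeast vertices. Hence the walls are exactly the nonempty boxes that contain no elbow.

**Lemma.** *On $U_\lambda$, condition (1) for the pair $(c,d)$ has the form*
$$\operatorname{rank}\big(x|_{R(c,d)}\big)\le r,$$
*where $r=0$ if $R(c,d)$ contains no elbow, and $r\ge1$ otherwise.*

*Proof.* Let $R=R(c,d)$ have $w$ columns. The list $v_c,\dots,v_d$ consists of the $w$ vectors $v_j$ indexed by these columns, together with $d-c+1-w$ distinct standard basis vectors. The remaining standard basis vectors are the $v_i$ indexed by the rows of $R$. Therefore
$$\operatorname{rank}(v_c,\dots,v_d)=d-c+1-w+\operatorname{rank}(x|_R),$$
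and (1) has the stated form with $r=w-N(c,d)$.

The number $N(c,d)$ counts the pipes that start on the part of the lower boundary southeast of $P$ and end on the part of the upper boundary northwest of $Q$. Pipes move only north and east. So such a pipe stays between the vertical lines through $P$ and $Q$, and passes through both the south and the north side of $R$. Conversely, a pipe starting northwest of $P$ misses the south side, and a pipe ending southeast of $Q$ misses the north side.

Exactly $w$ pipes pass through the south side of $R$. Thus $r$ is the number of these that do not pass through the north side.

If $R$ contains no elbow, they all go straight north, so $r=0$. Otherwise, take the easternmost column of $R$ that contains an elbow of $R$. The pipe entering this column through the south side turns east at the first elbow it meets. It then runs straight out through the east side of $R$. So $r\ge1$. ∎

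Put $Y=\Pi_f\cap U_\lambda$. Let $Z$ be the union of all walls, a periodic set of crosses, and let
$$L=\{x\in U_\lambda: x_p=0\text{ for all }p\in Z\}.$$
By the Lemma, $0\in Y\subseteq L$.

Now let $p\in\Sigma\setminus Z$, and let $x$ lie on the coordinate axis of $p$, so that $x$ vanishes outside the translates of $p$. We check that $x\in Y$.

- A box with no elbow is empty or a wall. It therefore contains no translate of $p$, and $x$ has rank $0$ on it.
- Any other box contains at most one translate of $p$, because $d-c<n$. So $x$ has rank at most $1$ on it.

By the Lemma, $x\in Y$.

Thus $Y$ lies in the linear space $L$ and contains all of its coordinate axes. It follows that
$$T_\lambda\Pi_f=T_0Y=L.\tag{3}$$
The dimension of $L$ is the number of cells per period outside $Z$. These cells are the elbows together with the crosses that lie in no wall. Subtracting (2) proves the last assertion of the Theorem, and hence (a)⇔(b). ∎

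## 4. Walls and rectangles: (b)⇒(c)⇒(d)⇒(b)

**(b)⇒(c).** Let $p$ be a cross in a rectangle $M$, and let $W$ be a wall containing $p$. The southwest vertex of $W$ is on the boundary of the strip, so it is not interior to $M$. Hence $W\cap M$ reaches the west or the south side of $M$. Likewise, $W\cap M$ reaches the north or the east side of $M$. This leaves four possibilities for the rectangle of crosses $W\cap M$.

| Sides of $M$ reached | $W\cap M$ is |
|---|---|
| west and east | a union of full rows |
| south and north | a union of full columns |
| west and north | a NW partition |
| south and east | a SE partition |

Since $p\in W\cap M$, this proves (c).

**(c)⇒(d).** Take a rectangle whose northwest and southeast corner cells are elbows, and enlarge it to a maximal rectangle $M$. Let $p$ be either of the other two corner cells of the original rectangle.

One of the two elbows is in the row of $p$ and the other is in its column. So $p$ lies in no full row or column of crosses of $M$. One of the two elbows is weakly northwest of $p$ and the other is weakly southeast of it. So $p$ lies in no NW or SE partition of $M$. By (c), $p$ is an elbow.

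**(d)⇒(b).** Given a cross, choose a rectangle of crosses $W$ that contains it and is maximal under inclusion among such rectangles. We claim that $W$ is a wall.

Suppose the southwest vertex of $W$ is not on the lower boundary. Then the cell diagonally southwest of that vertex lies in $\Sigma$. By $(*)$, adding one column on the west and one row on the south of $W$ gives a rectangle $W^+\subseteq\Sigma$.

By maximality of $W$, the added column has an elbow in some row of $W$, and the added row has an elbow in some column of $W$. These two elbows are the northwest and southeast corner cells of a rectangle inside $W^+$. Its northeast corner cell lies in $W$, so it is a cross. This contradicts (d).

The same argument, rotated by a half-turn, shows that the northeast vertex of $W$ is on the upper boundary. So $W$ is a wall.

This completes the proof of the Theorem. ∎

**Example.** Let $n=4$ and $\lambda=\{1,2\}$. One period of the strip is the square $\{1,2\}\times\{3,4\}$.

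- A single cross at $(1,3)$ gives $(f(1),\dots,f(4))=(4,3,5,6)$. This cross is the wall $R(2,3)$, and $Y$ is the hyperplane $x_{13}=0$.
- A single cross at $(2,3)$ gives $(3,5,4,6)$. There is no wall, so the tangent space exceeds the variety by one dimension. Indeed, $Y$ is the cone $x_{13}x_{24}=x_{14}x_{23}$.

## 5. A by-product: uniqueness of the pipe dream

The proof in [F1] passes through the statement that smoothness is equivalent to uniqueness of the pipe dream. We did not need this, but it now follows quickly. We do not reprove the more general multiplicity formula of [F1].

**Corollary.** *In the setting of the Theorem, $\Pi_f$ is smooth at $\lambda$ if and only if $f$ has only one affine pipe dream in the strip of $\lambda$. In that case $\Pi_f\cap U_\lambda$ is the coordinate subspace on which the entries at the crosses vanish.*

*Proof.* Suppose $\Pi_f$ is smooth at $\lambda$. Then $Y=L$, since $Y$ is closed in $L$ and has the same dimension. By (b) and (3), the crosses of any pipe dream for $f$ are exactly the cells whose coordinates vanish on $T_\lambda\Pi_f$. So the pipe dream is unique.

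Suppose $\Pi_f$ is singular at $\lambda$, and let $R$ be a smallest rectangle violating (d). It has at least two rows and two columns. By half-turn symmetry we may assume that its southwest corner cell is a cross.

Every non-corner cell of $R$ is a cross. Indeed, a non-corner elbow in the west column or the south row would give a smaller violation with the same southwest corner. So those cells are crosses. Any other non-corner elbow would then span a smaller violation with the northwest corner, if it is below the top row, or with the southeast corner, if it is in the top row.

The two pipes that cross in the southwest corner therefore follow the border of $R$ and meet again in the northeast corner. They cannot cross twice, so that cell is an elbow. Exchange the southwest and northeast tiles of $R$, and do the same in all its translates, which are pairwise disjoint.

The new filling has the same permutation $f$ and still has $\ell(f)$ crosses per period. Each inversion requires a cross, so no two pipes cross twice. It is a second pipe dream for $f$. ∎
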